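# Morita's theorem on symplectic invariant tensors, one hyperbolic plane at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Morita's orthogonal decomposition of the symplectic invariant tensors, including the eigenvalues of the intersection matrix of chord diagrams. A single induction, which splits off one hyperbolic plane, bounds the multiplicities and computes the eigenvalues. The only representation theory used is the classification of the irreducible modules of the symmetric group by Young symmetrizers. Weyl's first fundamental theorem and Thrall's decomposition are obtained as consequences.

## 1. The theorems, earlier proofs, and what is new

Let $(H,\mu)$ be a symplectic space over $\mathbb Q$ with symplectic basis $x_1,y_1,\dots,x_g,y_g$, so that $\mu(x_i,y_i)=1$. Put
$$\omega=\sum_i(x_i\otimes y_i-y_i\otimes x_i),\qquad I=(H^{\otimes 2k})^{\mathrm{Sp}(H)}.$$
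For a partition $\lambda$, write $h(\lambda)$ for its number of rows, $\lambda'$ for its conjugate, and $S^\lambda$ for the corresponding irreducible module of the symmetric group. Put $2\lambda=(2\lambda_1,2\lambda_2,\dots)$ and $\lambda^\delta=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$.

**Theorem A** ([Mo, Theorem 1.1]). *For every $g$, the form $\mu^{\otimes 2k}$ is positive definite on $I$, and there is an orthogonal decomposition into irreducible $\mathfrak S_{2k}$-modules*
$$I=\bigoplus_{\lambda\vdash k,\ h(\lambda)\le g}U_\lambda,\qquad U_\lambda\cong S^{\lambda^\delta}.$$

Let $\mathcal D$ be the set of chord diagrams (perfect matchings) on $\{1,\dots,2k\}$. Give $\mathbb Q\mathcal D$ the Euclidean product for which $\mathcal D$ is orthonormal. If $C\cup D$ has $r$ connected components, put $\langle C,D\rangle=(-1)^{k-r}(2g)^r$. The intersection matrix is the operator $\mathcal M(C)=\sum_D\langle C,D\rangle D$.

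Let $C_0=\{\{1,2\},\dots,\{2k-1,2k\}\}$. Define tensors $a_C\in I$ by
$$a_{\sigma C_0}=\operatorname{sgn}(\sigma)\,\sigma(\omega^{\otimes k})\qquad(\sigma\in\mathfrak S_{2k}).$$
This is well defined: reversing a chord of $C_0$ is odd and negates $\omega^{\otimes k}$, while exchanging two chords is even and fixes it. By construction,
$$a_{\sigma C}=\operatorname{sgn}(\sigma)\,\sigma a_C. \tag{1}$$
Define $\Phi:\mathbb Q\mathcal D\to I$ by $\Phi(C)=a_C$. Define the contraction map $\mathcal K:I\to\mathbb Q\mathcal D$ by $\mathcal K(f)=\sum_C\mu^{\otimes 2k}(a_C,f)\,C$.

**Theorem B** ([Mo, Theorems 1.4 and 1.8]).

1. *$\mathcal M=\mathcal K\Phi$, and $\mathcal M$ is positive semidefinite.*
2. *There is a decomposition $\mathbb Q\mathcal D=\bigoplus_{\lambda\vdash k}E_\lambda$ with $E_\lambda\cong S^{2\lambda}$. It is independent of $g$, and is orthogonal both for $\langle\ ,\ \rangle$ and for the Euclidean product.*
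3. *$\mathcal M$ acts on $E_\lambda$ by the following scalar, where $(i,j)$ is the box in row $i$ and column $j$:*
$$\mu_\lambda=\prod_{(i,j)\in\lambda}\bigl(2g-2(j-1)+(i-1)\bigr).$$
4. *If $h(\lambda)\le g$, then $\Phi(E_{\lambda'})=U_\lambda$ and $\mathcal K(U_\lambda)=E_{\lambda'}$. Otherwise $\Phi(E_{\lambda'})=0$. In particular, $\Phi$, $\mathcal K$ and $\mathcal M$ are isomorphisms for $g\ge k$.*

### Earlier proofs

The module structure of $\mathbb Q\mathcal D$ goes back to Thrall [T], and the eigenvalues to Hanlon and Wales [HW]. Morita [Mo] reproves them by a double coset count and a long calculation with Young symmetrizers. He then deduces Theorem A using Weyl's first fundamental theorem [W], which says that $\Phi$ is onto. Morita, Sakasai and Suzuki [MSS, §2] shorten this by quoting [HW]. The eigenvalues also follow from the theory of zonal polynomials [Mac, VII.2], [CM], [Mat, §2.3].

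The simplest derivation of the eigenvalues that I know is Zinn-Justin's [Z, §3]. It assumes Young's orthogonal idempotents and the spectrum of the Jucys–Murphy elements. It then proves a factorization identity, a commutation lemma, and a selection rule for tableaux. To reach Theorem A from it, one still needs Weyl's theorem and the exact multiplicities in $\mathbb Q\mathcal D$.

The module structure of $I$ alone is classical. It follows from Schur–Weyl duality and the description of the $\mathrm{Sp}$-fixed vectors in irreducible $\mathrm{GL}$-modules; see [Mo, §3] and the references in [RW, §3]. That argument does not give the eigenvalues.

### What is new

The statements are known, and the contribution is the proof. We work on $I$ first and pass to diagrams afterwards. The main point is that the elementary induction which bounds the multiplicities in $I$ also computes the eigenvalues. Removing a hyperbolic plane from $H$, together with the top two rows of $\lambda^\delta$, contributes the factor $2g(2g+1)\cdots(2g+\lambda_1-1)$.

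Thus one lemma replaces the separate proofs of Weyl's theorem, Thrall's decomposition and the Hanlon–Wales formula. We use no Schur–Weyl duality, highest weight theory, branching rules, double cosets, zonal polynomials or Jucys–Murphy elements.

The ideas have classical relatives. The first half of the lemma is the symplectic Gram–Schmidt process, which also underlies the dense-orbit proof that $(\mathrm{GL}_{2g},\mathrm{Sp}_{2g})$ is a spherical pair [GW, Ch. 12]. The second half was suggested by the evaluation of matrix gamma integrals in triangular coordinates [FK, Ch. VII]. I have not seen it used to prove the theorems above.

### What is assumed

Besides Maschke's theorem and Schur's lemma, we use only the following textbook facts [FH, §§4.1–4.2]. For $\nu\vdash n$, number the boxes row by row, and let $P,Q\subset\mathfrak S_n$ be the row and column groups. Put
$$A=\sum_{p\in P}p,\qquad B=\sum_{q\in Q}\operatorname{sgn}(q)\,q,\qquad c_\nu=AB.$$

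**(Y)** The modules $S^\nu=\mathbb Q\mathfrak S_n\,c_\nu$ are the distinct irreducible $\mathbb Q\mathfrak S_n$-modules, and $S^\nu\otimes\operatorname{sgn}\cong S^{\nu'}$. The element $c_\nu$ has rank one on $S^\nu$ and kills the other irreducibles. Hence $S^\nu$ has multiplicity $\dim c_\nu W$ in a module $W$, and every nonzero vector of $c_\nu W$ generates a copy of $S^\nu$.

## 2. The lemma

Let $(\ ,\ )$ be the Euclidean product on $H$ for which the symplectic basis is orthonormal, and extend it to tensor powers. Define $J\in\mathrm{Sp}(H)$ by $Jx_i=y_i$ and $Jy_i=-x_i$. Then $(u,v)=\mu(u,Jv)$, and $\omega=\sum_z z\otimes Jz$, where $z$ runs over the basis.

For a partition $\nu$, let $H^{\otimes\nu}$ be the tensor power with one factor for each box, read row by row. Write $v^m$ for $v^{\otimes m}$. By polarization, the tensors $v_1^{\nu_1}\otimes v_2^{\nu_2}\otimes\cdots$ span the *row-symmetric* tensors, that is, those fixed by $P$.

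Consider two rows of length $m$. For each $\sigma\in\mathfrak S_m$, form the tensor that has a copy of $\omega$ on each ordered pair (upper box $j$, lower box $\sigma(j)$). Let $\Omega_m$ be the sum of these $m!$ tensors. It is row-symmetric.

Let $\kappa:H^{\otimes(m,m)}\to\mathbb Q$ apply $\mu$ to each column and multiply the results. Since $\mu(z,Jz')=\delta_{zz'}$, the value of $\kappa$ on the term $\sigma$ counts the sequences of $m$ basis vectors fixed by $\sigma$. Therefore
$$\kappa(\Omega_m)=\sum_{\sigma\in\mathfrak S_m}(2g)^{\operatorname{cycles}(\sigma)}=(2g)_m, \tag{2}$$
where $(s)_m=s(s+1)\cdots(s+m-1)$.

For $\lambda$ with $h\le g$ rows, define two row-symmetric tensors in $H^{\otimes\lambda^\delta}$ and a number:
$$e_\lambda=\bigotimes_{i=1}^h\bigl(x_i^{\lambda_i}\otimes y_i^{\lambda_i}\bigr),\qquad
\Omega_\lambda=\bigotimes_{i=1}^h\Omega_{\lambda_i},\qquad
\theta_\lambda(g)=\prod_{i=1}^h(2g-2i+2)_{\lambda_i}.$$

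**Lemma.** *Let $\phi$ be an $\mathrm{Sp}(H)$-invariant linear form on $H^{\otimes\nu}$ that is alternating in each column and is nonzero on some row-symmetric tensor. Then $\nu=\lambda^\delta$ for some $\lambda$ with $h(\lambda)\le g$, and*
$$\phi(e_\lambda)\ne0,\qquad \phi(\Omega_\lambda)=\theta_\lambda(g)\,\phi(e_\lambda).$$

*Proof.* We induct on the number of rows, for all $g\ge0$ at once. The empty partition is trivial, so let $\nu$ be nonempty. Then $g\ge1$, since $\phi\neq0$. We shall use twice that $\mathrm{Sp}(H)$ is transitive on pairs $(u,v)$ with $\mu(u,v)=1$, because such a pair extends to a symplectic basis.

*The shape.* The polynomials $\phi(v_1^{\nu_1}\otimes v_2^{\nu_2}\otimes\cdots)$ and $\mu(v_1,v_2)$ are nonzero (we allow $\nu_2=0$). Choose vectors $v_i$ at which neither vanishes. After rescaling $v_2$ and applying an element of $\mathrm{Sp}(H)$, we may assume that $v_1=x_1$ and $v_2=y_1$.

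Let $\bar H$ be the span of $x_2,y_2,\dots,x_g,y_g$. Let $\pi:H\to\bar H$ be the projection killing $x_1$ and $y_1$, extended to tensor powers. Put $\bar\nu=(\nu_3,\nu_4,\dots)$ and
$$\bar\phi(t)=\phi(x_1^{\nu_1}\otimes y_1^{\nu_2}\otimes t)\qquad(t\in H^{\otimes\bar\nu}).$$
Every box of $\bar\nu$ has an $x_1$ and a $y_1$ above it in its column. By alternation, $\bar\phi$ vanishes when any of its arguments is $x_1$ or $y_1$. Hence
$$\bar\phi(t)=\bar\phi(\pi t). \tag{3}$$
In particular, we may take $v_3,v_4,\ldots\in\bar H$.

The symplectic map $x_1\mapsto2x_1$, $y_1\mapsto y_1/2$ that fixes $\bar H$ multiplies the nonzero number $\phi(v_1^{\nu_1}\otimes v_2^{\nu_2}\otimes\cdots)$ by $2^{\nu_1-\nu_2}$. Invariance forces $\nu_1=\nu_2=:m$.

The restriction of $\bar\phi$ to $\bar H^{\otimes\bar\nu}$ satisfies the hypotheses in genus $g-1$, since $\mathrm{Sp}(\bar H)$ fixes $x_1$ and $y_1$. By induction, $\bar\nu=\bar\lambda^\delta$ with $h(\bar\lambda)\le g-1$. So $\nu=\lambda^\delta$ for $\lambda=(m,\bar\lambda)$. As $\pi\omega$ is the tensor $\omega$ of $\bar H$, the induction hypothesis and (3) also give
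$$\phi(e_\lambda)\neq0,\qquad \bar\phi(\Omega_{\bar\lambda})=\theta_{\bar\lambda}(g-1)\,\phi(e_\lambda). \tag{4}$$

*The factor.* We claim that for all $u,v\in H$,
$$\phi(u^m\otimes v^m\otimes\Omega_{\bar\lambda})=\mu(u,v)^m\,\bar\phi(\Omega_{\bar\lambda}).$$
For $(u,v)=(x_1,y_1)$, this is the definition of $\bar\phi$. Since $\phi$ and $\Omega_{\bar\lambda}\in H^{\otimes\bar\nu}$ are $\mathrm{Sp}(H)$-invariant, it holds whenever $\mu(u,v)=1$. By scaling it holds whenever $\mu(u,v)\ne0$, and so it is a polynomial identity.

By polarization, $\phi(s\otimes\Omega_{\bar\lambda})=\kappa(s)\,\bar\phi(\Omega_{\bar\lambda})$ for every row-symmetric $s\in H^{\otimes(m,m)}$. Taking $s=\Omega_m$ and using (2) and (4), we obtain
$$\phi(\Omega_\lambda)=(2g)_m\,\theta_{\bar\lambda}(g-1)\,\phi(e_\lambda)=\theta_\lambda(g)\,\phi(e_\lambda).\qquad\square$$

## 3. Proof of Theorem A

**Positivity.** For $f\in I$ and any $t\in H^{\otimes 2k}$,
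$$(f,t)=\mu^{\otimes2k}(f,Jt)=\mu^{\otimes2k}(J^{-1}f,t)=\mu^{\otimes2k}(f,t). \tag{5}$$
So on $I$ the form $\mu^{\otimes 2k}$ is the Euclidean product, and it is positive definite. Equation (5) also shows that the linear form $(f,\cdot)$ is $\mathrm{Sp}(H)$-invariant.

**Upper bound on the multiplicities.** Let $\nu\vdash 2k$, and suppose that $w=c_\nu f\neq0$ with $f\in I$. The form $\phi=|P|\,(Bf,\cdot)$ is invariant and alternating in each column. On row-symmetric tensors $t$ it agrees with $(w,\cdot)$, because $(ABf,t)=(Bf,At)=|P|\,(Bf,t)$. The tensor $w$ is itself row-symmetric, so $\phi(w)=(w,w)\ne0$.

The Lemma now shows that $\nu=\lambda^\delta$ with $h(\lambda)\le g$, and that
$$(w,e_\lambda)\ne0,\qquad (w,\Omega_\lambda)=\theta_\lambda(g)\,(w,e_\lambda). \tag{6}$$
Thus the linear form $(\cdot,e_\lambda)$ is injective on $c_\nu I$. By (Y), only the stated modules can occur in $I$, each at most once.

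**Each module occurs.** Let $\nu=\lambda^\delta$ with $h(\lambda)\le g$, and draw chord diagrams on the boxes of $\nu$. Call a diagram *adapted* if each chord joins row $2i-1$ to row $2i$ for some $i$. By the definition of $\omega$, we have $(a_C,e_\lambda)=\pm1$ if $C$ is adapted, and $(a_C,e_\lambda)=0$ otherwise.

Exactly one adapted diagram $V$ has all its chords vertical. For $q\in Q$, the chords of $qV$ are still vertical, so $qV$ is adapted only if $qV=V$. By (1),
$$(c_\nu a_V,e_\lambda)=|P|\sum_{q\in Q}(a_{qV},e_\lambda)=\pm|P|\cdot\#\{q\in Q:qV=V\}\neq0.$$
Hence $c_\nu a_V$ generates a submodule $U_\lambda\cong S^{\lambda^\delta}$, and $I=\bigoplus U_\lambda$.

**Orthogonality.** Permutations are isometries, so orthogonal projection onto $U_\lambda$ is equivariant. By Schur's lemma it kills the other summands. $\square$

By (1), the image of $\Phi$ is a submodule containing each generator $c_\nu a_V$. So $\Phi$ is onto, and we have also proved Weyl's theorem.

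## 4. Proof of Theorem B

**The eigenvalues on $I$.** Define $N(t)=\sum_C(a_C,t)\,a_C$ on $H^{\otimes2k}$. This operator is self-adjoint, commutes with $\mathfrak S_{2k}$ by (1), and restricts to $\Phi\mathcal K$ on $I$ by (5). It therefore preserves the line $c_{\lambda^\delta}I$. That line generates $U_\lambda$, so $N$ is a scalar on $U_\lambda$.

If $C$ is adapted, then $(a_C,e_\lambda)\,a_C$ is the tensor with a copy of $\omega$ on each chord, upper box first, because the sign in $a_C$ occurs twice. Summing over $C$ gives
$$Ne_\lambda=\Omega_\lambda.$$
For $0\ne w\in c_{\lambda^\delta}I$, equation (6) now reads $(Nw,e_\lambda)=\theta_\lambda(g)\,(w,e_\lambda)$, with $(w,e_\lambda)\ne0$. Hence
$$\Phi\mathcal K\ \text{ acts on }U_\lambda\text{ by }\ \theta_\lambda(g)=\mu_{\lambda'}. \tag{7}$$
The last equality holds because column $i$ of $\lambda'$ contributes $(2g-2i+2)_{\lambda_i}$ to $\mu_{\lambda'}$.

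**Part 1.** We check that $(a_C,a_D)=\langle C,D\rangle$ by the standard trace computation (cf. [Mat, §2.3.4]). By (1), both sides are unchanged when the vertices are relabelled. Number the vertices consecutively around each component of $C\cup D$, starting along a chord of $C$. Then $C=C_0$ and $D=\rho C_0$, where $\rho$ rotates each component by one step.

The product $(a_C,a_D)$ factors over the components. On a component with $2m$ vertices the rotation is odd, so that component contributes
$$-\sum_{z_1,\dots,z_{2m}}\mu(z_1,z_2)\mu(z_2,z_3)\cdots\mu(z_{2m},z_1)=-\operatorname{tr}J^{2m}=(-1)^{m-1}2g,$$
where the $z_i$ run over the basis. The product over all $r$ components is $(-1)^{k-r}(2g)^r$. So $\mathcal M=\mathcal K\Phi$, and $\mathcal M$ is positive semidefinite because it is a Euclidean Gram matrix.

**Parts 2 and 3.** As $g\to\infty$, the matrix $(2g)^{-k}\mathcal M$ tends to the identity. So for all sufficiently large $g\geq k$, the surjection $\Phi$ is also injective, and by (1) it identifies $\mathbb Q\mathcal D$ with $I\otimes\operatorname{sgn}$. Since $(\lambda^\delta)'=2\lambda'$, Theorem A gives
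$$\mathbb Q\mathcal D=\bigoplus_{\lambda\vdash k}E_\lambda,\qquad E_\lambda\cong S^{2\lambda},\qquad\Phi(E_{\lambda'})=U_\lambda.$$
The $E_\lambda$ are the isotypic components of $\mathbb Q\mathcal D$. They are therefore independent of $g$, and they are orthogonal for the Euclidean product by Schur's lemma.

Since $\Phi\mathcal M=(\Phi\mathcal K)\Phi$, equation (7) gives $\mathcal M\xi=\mu_\lambda\xi$ for $\xi\in E_\lambda$ and all large $g$. Both sides are polynomials in $g$, so this holds for every $g$. Orthogonality for $\langle\xi,\eta\rangle=(\mathcal M\xi,\eta)$ follows.

**Part 4.** For every $g$, the map $\Phi:\mathbb Q\mathcal D\to I\otimes\operatorname{sgn}$ is a surjection of modules. By Theorem A, it sends $E_{\lambda'}$ onto $U_\lambda$ if $h(\lambda)\le g$, and to zero otherwise. In the first case $\theta_\lambda(g)>0$, so $\mathcal K(U_\lambda)=\mathcal M(E_{\lambda'})=E_{\lambda'}$. When $g\ge k$, every $\lambda\vdash k$ falls in the first case. $\square$
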